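# A two-term asymptotic formula for sum-free sets with a forbidden sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv proved that there are $\Theta(2^{n/3})$ sum-free sets $A\subseteq\{1,\dots,n\}$ such that $2n+1$ is not a sum of elements of $A$. We show that their number is
$$\alpha_n2^{n/3}-\beta_n6^{n/9}+O(5.97^{\,n/9}),$$
where $\alpha_n,\beta_n>0$ are given by explicit series and depend only on $n \bmod 3$ and $n\bmod 9$, respectively. The same formula counts symmetric numerical semigroups with Frobenius number $2n+1$, which refines a theorem of Backelin. We also answer Haviv's question on the number of large symmetric complete sum-free subsets of $\mathbb Z_p$, with a sharp error exponent.

## 1. Introduction

Intervals consist of integers, and $[n]=[1,n]$. We write $kA$ for the set of sums of $k$ elements of $A$, repetitions allowed, and $\sum A=\bigcup_{k\ge0}kA$. A set is *sum-free* if $A\cap2A=\emptyset$. Throughout, $N=2n+1$. We consider three counting functions.

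- $f(n)$ counts the sum-free $A\subseteq[n]$ with $N\notin\sum A$.
- $f^*(n)$ counts the sum-free $A\subseteq[n]$ with $N\notin3A\cup4A\cup5A$.
- $\sigma(n)$ counts the symmetric numerical semigroups with Frobenius number $N$. These are the submonoids of $\mathbb Z_{\ge0}$ that contain exactly one of $x$ and $N-x$ for every $x\in\mathbb Z$.

### Previous results

The main theorem of Haviv [9, Theorems 1.3 and 3.7] states that $f(n)$ and $f^*(n)$ are $\Theta(2^{n/3})$. Backelin [1] proved that $2^{-n/3}\sigma(n)$ has a positive limit along each residue class modulo $3$; see also [13, Theorem 6.1].

Haviv's proof shows that almost all of his sets lie in $(n/2,n]$, and such sets correspond to symmetric semigroups. So the two papers together give $f(n)=(\alpha_n+o(1))2^{n/3}$, and we regard this first-order formula as known. To our knowledge, the order of the error had not been determined for any of the three functions.

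### New results

**Theorem 1.** *There are constants $\alpha_n>0$, depending only on $n\bmod 3$, and $\beta_n>0$, depending only on $n\bmod9$, such that each of $f(n)$, $f^*(n)$ and $\sigma(n)$ equals*
$$\alpha_n2^{n/3}-\beta_n6^{n/9}+O(5.97^{\,n/9}).$$

The constants are given in (4) and (9) below.

Following Haviv and Levy [10], call $T\subseteq[0,2t-1]$ *$t$-special* if
$$|T|=t,\qquad 2t-1\notin3T,\qquad [0,2t-1+\min T]\setminus(2t-1-T)\subseteq2T.$$
Let $g(t)$ be the number of $t$-special sets. Let $p$ be a large prime, let $s\in[0.318p,(p-1)/3]$ be even, and put $t=(p-3s+1)/2$. By [10], the sets $S\subseteq\mathbb Z_p$ of size $s$ that are symmetric, complete and sum-free (that is, $S=-S$ and $2S=\mathbb Z_p\setminus S$) are exactly the dilates of
$$S_T=[p-2s+1,2s-1]\cup\pm(s+T),\qquad T\text{ $t$-special}.$$
Haviv [9, Theorem 1.4] showed that $\Theta(2^{t/3})$ of these $S_T$ have $0\in T$. He asked whether the same bound holds for all of them. It does.

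**Theorem 2.** *At most $12^{t/12+o(t)}$ of the $t$-special sets do not contain $0$. For even $t$, there are $\Omega(12^{t/12})$ such sets. Consequently*
$$g(t)=\alpha_{t-1}2^{(t-1)/3}+O(12^{t/12+o(t)}).$$

Here $6^{1/9}<12^{1/12}<2^{1/3}$. By [10, Theorem 1.2], there is an absolute constant $c>0$ such that, for $3\le t\le cp$, the number of symmetric complete sum-free subsets of $\mathbb Z_p$ of size $s$ is $\frac{p-1}2g(t)$. Theorem 2 therefore counts these sets asymptotically as $t\to\infty$.

The proof of Theorem 1 needs structural information well below the extremal size $n/3$, where the stability theorem of [9] does not apply. The next result supplies it. Its conclusion is analogous to that of Deshouillers and Lev [4] in $\mathbb Z_p$.

**Theorem 3.** *If $C\subseteq[n]$ is sum-free, $N\notin3C\cup4C\cup5C$ and $|C|>n/4+1$, then $\min C\ge2|C|$.*

The integers congruent to $2$ modulo $4$ show that the constant $1/4$ is best possible.

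The starting point for the second term in Theorem 1 is an exact identity (Lemma 9), which removes the requirement of closure under addition. We then count sets with no three elements summing to $N$, and subtract those in which four or more elements sum to $N$.

## 2. Tools

We use the elementary bound $|2A|\ge2|A|-1$ for finite $A\subseteq\mathbb Z$, and three published results.

**Green's removal lemma** [7]. For $k\ge3$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Let $A_1,\dots,A_k$ be subsets of a finite abelian group $G$, with at most $\gamma|G|^{k-1}$ solutions of $x_1+\dots+x_k=0$, $x_i\in A_i$. Then all solutions can be destroyed by deleting at most $\varepsilon|G|$ elements from each $A_i$.

**Freiman's $3k-4$ theorem** ([5, 6]; see also [3]). Let $C\subseteq\mathbb Z$ have $|C|=k$ and $|2C|\le3k-4$, and put $d=\gcd(C-C)$. Then $C$ lies in an arithmetic progression of difference $d$ with at most $|2C|-k+1$ terms. Moreover, $2C$ contains a progression of difference $d$ with $2k-1$ terms.

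**The Moon–Moser bound** [12]. A graph on $v$ vertices has at most $3^{v/3}$ maximal independent sets.

We also need a container lemma of the kind introduced by Green and Ruzsa [8]. We include a short proof.

**Lemma 4.** *Give "free" either of the following meanings:*

*(a) $A\subseteq[0,m]$ and $m\notin3A$;*

*(b) $A\subseteq[m]$ is sum-free and $2m+1\notin3A\cup4A\cup5A$.*

*There is a family of $e^{o(m)}$ free sets, called containers, such that every free set $A$ satisfies $|A\setminus C|=o(m)$ for some container $C$, uniformly in $A$.*

*Proof.* Freeness means having no solutions to certain equations in $k\in\{3,4,5\}$ variables with coefficients $\pm1$. On $[0,m]$, these equations have the same solutions in $\mathbb Z$ as modulo $P=10m$. Put $\widehat A(r)=P^{-1}\sum_{x\in A}e^{-2\pi irx/P}$ for $r\in\mathbb Z_P$.

Fix $\varepsilon>0$, and let $\eta>0$ be small in terms of $\varepsilon$. Classify the free sets by rounding the real and imaginary parts of every $\widehat A(r)$ to the nearest multiple of $\eta$. By Parseval's identity, at most $4/\eta^2$ rounded coefficients are nonzero. So there are $m^{O_\eta(1)}$ classes.

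The number of solutions of $\sum\epsilon_jx_j=\ell$ in $A_1\times\dots\times A_k$, where $\epsilon_j=\pm1$, is
$$P^{k-1}\sum_re^{2\pi ir\ell/P}\prod_j\widehat{A_j}(\epsilon_jr).$$
Since $k\ge3$, Cauchy–Schwarz and Parseval show that replacing one $A_j$ by another set in its class changes this number by at most $2\eta P^{k-1}$. A free set has no solutions. Hence, if $A_1,\dots,A_k$ lie in one class, each of our $k$-variable equations has at most $2k\eta P^{k-1}$ solutions in their product.

In each class, choose sets greedily as long as each new set adds more than $\varepsilon m$ elements to their union $U$. At most $2/\varepsilon$ sets are chosen, and every member of the class has at most $\varepsilon m$ elements outside $U$. Each equation has at most $(2/\varepsilon)^k2k\eta P^{k-1}$ solutions in $U$. For small $\eta$, the removal lemma gives a free $C\subseteq U$ with $|U\setminus C|\le\varepsilon m$. Now let $\varepsilon\to0$ slowly. ∎

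There are $e^{o(m)}$ choices for the pair $(C,A\setminus C)$. Up to this factor, it therefore suffices to count the possible sets $A\cap C$ for a fixed pair.

## 3. Sets with no three elements summing to $M$

**Lemma 5.** *Let $C\subseteq[0,M]$ satisfy $M\notin3C$, and put $\delta=2M/3-|C|$. Then*
$$|C\cap[0,M/3]|\le\delta+O(1),\qquad |(M/3,M]\setminus C|\le2\delta+O(1).$$
*In particular, $\delta\ge-O(1)$.*

*Proof.* Call the two cardinalities $v$ and $w$, so that $w-v=\delta+O(1)$. Since $M/3\notin C$, the set $M-2(C\cap[0,M/3])$ lies in $(M/3,M]\setminus C$. Hence $w\ge2v-1$, and both bounds follow. ∎

For $M\ge1$, let
$$\mathcal Y_M=\{Y\subseteq[0,M]:0\in Y,\ M\notin3Y\}.$$

**Lemma 6.** *(i) For fixed $0<\lambda\le1$,*
$$\sum_{Y\in\mathcal Y_M}\lambda^{|Y|}\le\big((1+\lambda)^2(1+2\lambda)\big)^{M/6}e^{o(M)}.$$
*In particular, $|\mathcal Y_M|\le12^{M/6}e^{o(M)}$.*

*(ii) Uniformly for $1\le b\le M/3$, the number of $Y\in\mathcal Y_M$ containing $b$ is at most*
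$$12^{M/6}(8/9)^{(M-3b)/6}e^{o(M)}.$$

*Proof.* Fix a container $C$ from Lemma 4(a), with $\delta$ as in Lemma 5. For $0\le b\le M/3$, let $e_b$ count the two-element subsets of $C$ with sum $M-b$. The reflection $x\mapsto M-b-x$ has at most $(M-b)/2+1$ orbits on $[0,M-b]$. Thus
$$e_b\ge|C|-b-\frac{M-b}2-1=\frac{M-3b}6-\delta-1.\tag{1}$$

(i) Since $0\in Y$, the set $Y\cap C$ contains none of the $e_0$ disjoint pairs with sum $M$. Put $\theta=(1+2\lambda)/(1+\lambda)^2<1$. The total weight of the subsets of $C$ containing none of these pairs is
$$(1+\lambda)^{|C|}\theta^{e_0}\le(1+\lambda)^{2M/3}\,\theta^{M/6-1}\,\big((1+\lambda)\theta\big)^{-\delta}.$$
As $(1+\lambda)\theta>1$, the last factor is $O(1)$. This proves (i).

(ii) Join distinct $x,y\in C$ by a red edge if $x+y=M$, and by a blue edge if $x+y=M-b$. Then $Y\cap C$ is independent. Each colour is a matching. There are no cycles, because the composition of the two reflections is a nonzero translation. So the components are alternating paths.

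Let $p_r$ count the independent sets in a path on $r$ vertices. Then $p_0=1$, $p_1=2$ and $p_{r+1}=p_r+p_{r-1}$. For $r\ge1$ we have $p_{r-1}\le\frac23p_r$, and hence $p_{r+2}=2p_r+p_{r-1}\le\frac83p_r$. It follows that every alternating path satisfies
$$p_r\le2^r(3/4)^{\#\text{red edges}}(8/9)^{\#\text{blue edges}}.$$
Indeed, this holds for $r=1,2$, and adding two vertices multiplies the right side by $8/3$.

By (1), the number of choices for $Y\cap C$ is therefore at most
$$2^{|C|}(3/4)^{e_0}(8/9)^{e_b}=O\big(12^{M/6}(8/9)^{(M-3b)/6}(3/4)^{\delta}\big).$$
Since $\delta\ge-O(1)$, this proves (ii). ∎

## 4. Reduction to semigroups

### Proof of Theorem 3

Put $k=|C|$. We begin as in [9]. The set $C\cup2C\subseteq[2n]$ contains no pair $\{x,N-x\}$, so $k+|2C|\le n$. Hence $|2C|<3k-4$.

By Freiman's theorem, $C$ lies in a progression of some difference $d$ with at most $n-2k+1$ terms. Also, $2C$ contains a progression $J$ of difference $d$ with $2k-1$ terms. Let $u=\min J$ and $v=\max J\le2n$. Then
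$$v-u=d(2k-2)>dn/2,$$
so $d\le3$. If $d\ge2$, then $C\not\subseteq d\mathbb Z$. Otherwise, dividing by $d$ would give a sum-free subset of $[1,n/2]$, and such a set has at most $n/4+1/2$ elements.

*Suppose $d=3$.* Then $u<n/2$ and $v>3n/2$, so $c=\max C>3n/4$. Each of the progressions
$$c+J\subseteq3C,\qquad 2J\subseteq4C,\qquad c+2J\subseteq5C$$
starts below $2n$ and ends above $2n$. Their residues $3c,4c,5c$ cover all classes modulo $3$. So one of them contains $N$, a contradiction.

*Suppose $d=2$.* Then $C$ consists of odd numbers, $v>n$, and $u<v-n\le v/2\le n$. Thus $J\cup2J$ contains every even number in $[u,2v]\supseteq[n,2n]$. In particular, it contains $N-c$ for any $c\in C$. This gives $N\in3C\cup5C$, a contradiction.

*Hence $d=1$.* Since $n-2k+1<2k-1$, any interval of $2k-1$ integers that is disjoint from $C$ lies entirely above or entirely below $C$. Also, $J$ cannot contain both $n$ and $n+1$, as $N\notin4C$.

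Suppose $v\le n$. The interval $J$ is disjoint from $C$ and $\min C<u$, so $\max C<u$. Then $v<2u$, contradicting $u<v-n/2\le v/2$.

Therefore $u>n$, and $N-J$ is an interval of $2k-1$ integers in $[n]\setminus C$. If it lay above $C$, then $\max C\le n-2k+1<n/2$, contradicting $u>n$. So it lies below $C$, and $\min C\ge2k$. ∎

### Sets with a small element

**Lemma 7.** *At most $2^{0.28n+o(n)}$ of the sets counted by $f^*(n)$ meet $[1,n/3]$.*

*Proof.* Fix an element $a\le n/3$ of $A$ and a container $C$ from Lemma 4(b). We may assume $|C|>0.28n$. Then $\delta=n/3-|C|<4n/75$, and for large $n$ Theorem 3 gives $\min C>0.56n$.

Let $B=(N/3,n]$, so $|B|=\lfloor(n+1)/3\rfloor$. Since $\min C>0.56n$, we have $N-2(C\setminus B)\subseteq B\setminus C$. As in Lemma 5, this gives
$$|B\setminus C|\le2\delta+O(1).\tag{2}$$

Join distinct $x,y\in B$ if $|x-y|=a$ or $x+y=N-a$. Then $A\cap B$ is independent. We claim that all but at most one vertex of $B$ can be covered by disjoint paths on two or three vertices.

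The interval $B\cup(N-B)$ has at least $2a$ elements. Its residue classes modulo $a$ are therefore progressions with at least two terms. The reflection $x\mapsto N-x$ permutes these progressions and, since $N$ is odd, fixes at most one. The map $x\mapsto\min(x,N-x)$ sends each exchanged pair of progressions onto one path in $B$ with at least two vertices. It sends a fixed progression onto a path as well. These paths partition $B$, and cutting them into pieces proves the claim.

A piece on $r=2$ or $3$ vertices has at most $3$ or $5$ independent subsets, respectively. In both cases this is at most $2^r(3/4)^{r/2}$. By (2), the pieces contained in $C$ cover at least $n/3-6\delta-O(1)$ vertices. So the number of choices for $A\cap C$ is
$$O\big(2^{n/3-\delta}(3/4)^{n/6-3\delta}\big)=O\big(3^{n/6}(32/27)^{\delta}\big).$$
Finally, $\frac16\log_23+\frac4{75}\log_2\frac{32}{27}<0.278$. ∎

Let $\mathcal H_n$ be the family of sets $H\subseteq[n]$ with $2H\cap[n]\subseteq H$ and $N\notin\sum H$. Intersection with $[n]$ is a bijection from the semigroups counted by $\sigma(n)$ onto $\mathcal H_n$. Its inverse sends $H$ to
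$$\Lambda=\{0\}\cup H\cup\{x>n:N-x\notin H\cup\{0\}\}.$$
Indeed, $\Lambda$ contains exactly one element of each pair $\{x,N-x\}$, and $N\notin3\Lambda$. These two properties imply that $\Lambda$ is closed under addition.

Similarly, by [9, Claim 4.4], the sets $\Lambda\cap[0,N]$ are exactly the $(n+1)$-special sets containing $0$. Thus
$$\sigma(n)=|\mathcal H_n|=\#\{(n+1)\text{-special sets containing }0\}.\tag{3}$$

**Corollary 8.** $\ \sigma(n)\le f(n)\le f^*(n)\le\sigma(n)+O(5.8^{\,n/9})$.

*Proof.* For $H\in\mathcal H_n$, the set $H\setminus2H$ is sum-free and generates $H$. So $H\mapsto H\setminus2H$ is an injection into the sets counted by $f(n)$, as in [9, Lemma 4.7].

Now let $A\subseteq(n/3,n]$ be counted by $f^*(n)$. Any sum of six or more elements of $A$ exceeds $N$, so $N\notin\sum A$. Any sum of three exceeds $n$, so $H=A\cup(2A\cap[n])$ lies in $\mathcal H_n$ and $H\setminus2H=A$. Lemma 7 bounds the remaining sets, since $2^{9\cdot0.28}<5.8$. ∎

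## 5. Proof of Theorem 1

By Corollary 8, it suffices to treat $\sigma(n)$.

### An exact identity

**Lemma 9.** *Exactly $2^n\sigma(n)$ sets $X\subseteq[2n]$ satisfy $N\notin kX$ for all $k\ge3$.*

*Proof.* For such an $X$, the set $H=[n]\cap\sum(X\cap[n])$ lies in $\mathcal H_n$. We show that each $H\in\mathcal H_n$ arises exactly $2^n$ times.

Put $D=2H\cap[n]$. The set $X\cap[n]$ generates $H$ exactly when $H\setminus D\subseteq X\cap[n]\subseteq H$. This gives $2^{|D|}$ choices. For each of them, $D$ is the set of elements of $[n]$ that are sums of at least two elements of $X\cap[n]$.

Since $N\notin\sum H$, any representation of $N$ by elements of $X$ has exactly one term exceeding $n$. The only remaining condition is therefore that $X$ avoids $N-D$. This leaves $2^{n-|D|}$ choices for $X\cap[n+1,2n]$. ∎

All $2^{2n-\lfloor N/3\rfloor}$ subsets of $(N/3,2n]$ satisfy the condition in Lemma 9. No set containing $N/3$ does. For a set $X$ with $a=\min X<N/3$, put
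$$M=N-3a,\qquad Y=(X-a)\cap[0,M].$$
For $k\ge3$, we have $N\in kX$ if and only if $N-ka\in kY$. In particular, $N\notin3X$ if and only if $Y\in\mathcal Y_M$. Each pair $(M,Y)$ comes from $2^{2a-1}$ sets $X$, and
$$2^{2a-1-n}=2^{(n-1)/3}4^{-M/3}.$$

For the rest of this section, **all sums over $M$ are restricted to $M\equiv N\pmod3$.** For $1\le M<N$ and $Y\in\mathcal Y_M$, call $(M,Y)$ *bad* if $N-ka\in kY$ for some $k\ge4$, where $a=(N-M)/3$. Lemma 9 gives
$$\sigma(n)=2^{\lfloor(n+1)/3\rfloor}+2^{(n-1)/3}\Big(\sum_{1\le M<N}4^{-M/3}|\mathcal Y_M|-V\Big),\qquad V=\sum_{(M,Y)\text{ bad}}4^{-M/3}.$$

Call a quantity *negligible* if it is $O((5.97/8)^{n/9})$. After multiplication by $2^{(n-1)/3}$, such a quantity is absorbed by the error term in Theorem 1.

### The first term

By Lemma 6(i), $4^{-M/3}|\mathcal Y_M|\le(3/4)^{M/6}e^{o(M)}$. Hence
$$\alpha_n=2^{\lfloor(n+1)/3\rfloor-n/3}+2^{-1/3}\sum_{M\ge1}4^{-M/3}|\mathcal Y_M|\tag{4}$$
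is finite and positive, and it depends only on $n\bmod3$.

The terms with $M\ge2N/5$ total at most $(3/4)^{N/15}e^{o(N)}$. This is negligible, since $8(3/4)^{6/5}<5.67$. In particular,
$$\sigma(n)=\alpha_n2^{n/3}-2^{(n-1)/3}V+O(5.97^{\,n/9}).\tag{5}$$
For the same reason, the bad pairs with $M\ge2N/5$ contribute negligibly to $V$.

### Discarding further bad pairs

Let
$$\mathcal R=\{(M,L)\in\mathbb Z^2:L\ge\max(M/4,\ N-3M)\},\qquad \kappa=\frac43\Big(\frac89\Big)^3=\frac{2048}{2187}<1.$$
On $\mathcal R$ we have $13L\ge12(M/4)+(N-3M)=N$ and $M\ge(N-L)/3$. Summing first over $M$ and then over $L$ gives
$$\begin{aligned}\sum_{(M,L)\in\mathcal R}(3/4)^{M/6}(8/9)^{L/6}e^{o(L)}&\le(3/4)^{N/18}\sum_{L\ge N/13}\kappa^{L/18}e^{o(L)}\\&\le\big(\tfrac34\kappa^{1/13}\big)^{n/9}e^{o(n)}.\end{aligned}\tag{6}$$
Since $6\kappa^{1/13}=5.9697\ldots<5.97$, this is negligible, even after multiplication by $e^{o(n)}$.

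Let $(M,Y)$ be bad with $M<2N/5$. Then $a>N/5$, so badness means that $K\in4Y$, where
$$K=N-4a=\frac{4M-N}3<\frac M2,\qquad M-3K=N-3M.$$
The integer $K$ is odd, so $K>0$ and $M>N/4$. Thus $Y$ has a least positive element $b$, and $b\le K$.

If $b\le M/4$, then $(M,M-3b)\in\mathcal R$. By Lemma 6(ii) and (6), these pairs contribute negligibly to $V$.

### The remaining bad pairs

Fix $M$ with $N/4<M<2N/5$. We count the bad pairs with $Y\cap[1,M/4]=\emptyset$. Put $W=Y\cap(M/4,M/2)$ and $h=\lfloor(M-1)/2\rfloor$.

Any sum of two positive elements of $Y$ exceeds $M/2$. Hence $K\in4Y$ if and only if $K\in W$. Also, $M\notin3Y$ if and only if $M\notin3W$ and $Y$ avoids $\{M/2,M\}\cup(M-W)$. Given $W$, there are thus $2^{h-|W|}$ choices for $Y$. The contribution of these pairs to $V$ is exactly
$$V_M=4^{-M/3}\,2^h\sum_{\substack{W\subseteq(M/4,M/2)\\K\in W,\ M\notin3W}}2^{-|W|}.$$

For $j\in\mathbb Z$, let $R_j$ be the random set containing each integer greater than $j/3$ independently with probability $1/3$. The interval $(M/3,M/2)$ has $r=h-\lfloor M/3\rfloor$ elements. The set $R_M$ meets it in a given set $W'$ with probability $(2/3)^r2^{-|W'|}$. Therefore
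$$V_M=\omega(M)\sum_{S\subseteq(M/4,M/3]}2^{-|S|}\,\mathbb P\big(K\in S\cup R_M,\ M\notin3(S\cup R_M)\big),\tag{7}$$
because elements of $R_M$ that are at least $M/2$ do not affect the event. Here, for every $M\in\mathbb Z$, we define
$$\omega(M)=4^{-M/3}\,3^{\lfloor(M-1)/2\rfloor}\,(2/3)^{\lfloor M/3\rfloor}.$$
Note that $\omega(M+6)=\frac34\omega(M)$, so $\omega(M)=\Theta((3/4)^{M/6})$.

### The second term

For $j\in\mathbb Z$, define
$$\Phi(j)=\sum_{\substack{S\subseteq(-\infty,\,j/3]\\S\text{ finite}}}2^{-|S|}\,\mathbb P\big(0\in S\cup R_j,\ j\notin3(S\cup R_j)\big).$$
The *depth* of a nonempty $S$ is $L=j-3\min S$. A nonempty $S$ can contribute only if $L\ge1$ and $\min S\le0$, that is, only if $L\ge\max(1,j)$. The empty set contributes $1/3$ if $j<0$, and $0$ otherwise.

To bound the contribution of depth $L$, drop the condition $0\in S\cup R_j$ and translate $\min S$ to $0$. The remaining condition says that the part of the translated set in $[0,L]$ belongs to $\mathcal Y_L$. By Lemma 6(i) with $\lambda=1/2$, the sets of depth $L$ contribute at most
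$$(2/3)^{L-\lfloor L/3\rfloor}\sum_{Y\in\mathcal Y_L}2^{-|Y|}\le(8/9)^{L/6}e^{o(L)},\tag{8}$$
uniformly in $j$. In particular, $\Phi$ is bounded.

Translate the sets in (7) by $-K$, and recall that $M-3K=N-3M$. The sum in (7) becomes the part of $\Phi(N-3M)$ coming from the empty set and from depths $L<M/4$. Hence $\sum_{M\in\mathbb Z}\omega(M)\Phi(N-3M)$ exceeds $\sum_{N/4<M<2N/5}V_M$ by three kinds of terms.

1. Terms with $M\ge2N/5$. These total $O((3/4)^{N/15})$, since $\Phi$ is bounded.
2. Terms with $N/4<M<2N/5$ and depth $L\ge M/4$. The nonzero ones also have $L\ge N-3M$, so $(M,L)\in\mathcal R$.
3. Terms with $M\le N/4$. Here $N-3M\ge N/4>0$, so the empty set does not contribute. Every contributing depth satisfies $L\ge N-3M\ge M/4$, so again $(M,L)\in\mathcal R$.

The first kind is negligible, and so are the other two by (8) and (6). Thus the series
$$\beta_n=2^{-1/3}(4/3)^{n/9}\sum_{\substack{M\in\mathbb Z\\M\equiv N\ (\mathrm{mod}\ 3)}}\omega(M)\,\Phi(N-3M)\tag{9}$$
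converges, and
$$2^{(n-1)/3}V=\beta_n6^{n/9}+O(5.97^{\,n/9}).$$

We have $\beta_n>0$, because $\Phi(j)\ge1/3$ for $j<0$. Replacing $(n,M)$ by $(n+9,M+6)$ preserves the congruence, the value $N-3M$, and the product $(4/3)^{n/9}\omega(M)$. Hence $\beta_{n+9}=\beta_n$. Together with (5), this proves Theorem 1. ∎

## 6. Proof of Theorem 2

As in work on maximal sum-free sets [2], we reduce to counting maximal independent sets in an auxiliary graph. We need a weighted bound. Its proof uses the standard branching on a vertex; compare [11].

**Lemma 10.** *Let $G$ be a graph on $v$ vertices containing $q\ge0$ vertex-disjoint three-vertex paths, not necessarily induced. Then*
$$w(G):=\sum_{J\text{ maximal independent}}2^{|J|-v}\le(3/4)^q.$$

*Proof.* We induct on $v$. If $G$ has no edges, then $w(G)=1$. Otherwise, take a vertex $x$ of degree $d\ge1$, and let $G'$ be obtained by deleting $x$ and its neighbours. If $x\notin J$, then $J$ is maximal independent in $G-x$. If $x\in J$, then $J\setminus\{x\}$ is maximal independent in $G'$. Hence
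$$w(G)\le\tfrac12w(G-x)+2^{-d}w(G').$$
This settles the case $q=0$.

If $q\ge1$, choose $x$ to be the centre of one of the paths, so that $d\ge2$. Then $G-x$ retains $q-1$ of the paths, and $G'$ retains at least $q-1-(d-2)$. Therefore
$$w(G)\le(3/4)^q\big(\tfrac23+2^{-d}(4/3)^{d-1}\big)\le(3/4)^q.\qquad∎$$

### The upper bound

Put $N=2t-1$, with $t$ large. Let $T$ be $t$-special with $m=\min T\ge1$. By definition, for $x\in[0,N]$ we have $x\in T$ if and only if $N-x\notin2T$. Since $0\notin T$, this gives $2m\le N$ and $(N-2m,N]\subseteq T$. In particular, $2m\le t$.

Put $M=N-3m\ge t/2-1$ and $Y=(T-m)\cap[0,M]$. Then $m$ and $Y$ determine $T$. We have $Y\in\mathcal Y_M$, $|Y|=t-2m$, and
$$y\in Y\iff M-y\notin2Y\qquad(y\in[0,M]).\tag{10}$$

The sets $Y$ and $M-Y$ are disjoint. The complement of their union in $[0,M]$ is symmetric about $M/2$ and has $M+1-2|Y|=m$ elements. Its least element $x$ is therefore at most $(M-m+1)/2$. By (10), $x\in2Y\setminus Y$, so $x$ is a sum of two positive elements of $Y$. The least positive element $b$ of $Y$ thus satisfies $b\le(M-m+1)/4$, which gives
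$$M-3b\ge(N-3)/4.\tag{11}$$

Fix $m$, $b$ and a container $C\subseteq[0,M]$ from Lemma 4(a). Delete $0$ and $b$ from $C$ if they are present. Fix also $S=Y\setminus C$, so that $0,b\in S$ and $|S|=o(N)$. There are $e^{o(N)}$ choices for these data. It remains to count the sets $J=Y\cap C$. Put $\delta=2M/3-|C|$. All the sets $J$ have the same size $t-2m-|S|$, and
$$|C|-|J|=N/6-\delta+o(N).$$

Let
$$F=\{x\in C:M-x\in2S\text{ or }M-2x\in S\}.$$
Let $G$ be the graph on $C\setminus F$ in which distinct $x,y$ are adjacent when $M-x-y\in S$. Since $M\notin3Y$, the set $J$ is an independent set of $G$.

It is also maximal. Indeed, if $x\in C\setminus(F\cup J)$, then (10) gives $x+y+z=M$ with $y,z\in Y$. The elements $y,z$ are not both in $C$, since $M\notin3C$. They are not both in $S$, since $x\notin F$. So one of them is a neighbour of $x$ in $J$.

By Lemma 10, if $G$ contains $q$ disjoint three-vertex paths, then the number of choices for $J$ is at most
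$$2^{N/6-\delta-|F|+o(N)}(3/4)^q.\tag{12}$$

*Case 1: $M\ge3N/4$.* For each $x$ in the interval $I=(M/3,(M-b)/2)$, consider the triple
$$M-b-x,\quad x,\quad M-x.$$
It lies in $(M/3,2M/3)$. If it lies in $C\setminus F$, it forms a path in $G$ with centre $x$. Two such triples meet only if their centres differ by $b$.

We claim that $N/24-O(1)$ of the triples can be chosen disjoint. By (11), $|I|\ge(M-3b)/6-1\ge N/24-2$. If $b\ge N/24$, take $\lfloor N/24\rfloor-2$ consecutive centres. If $b<N/24$, then $|I|\ge N/12-1$, and we take the centres $x$ for which $\lfloor x/b\rfloor$ has the more common parity. This proves the claim.

By Lemma 5, we may therefore take $q\ge N/24-2\delta-|F|-O(1)$. Then (12) is at most
$$2^{N/6+o(N)}(3/4)^{N/24}(8/9)^\delta(2/3)^{|F|}\le12^{N/24+o(N)}.$$

*Case 2: $M<3N/4$.* By Lemma 5, there are $O(2^\delta)$ choices for $J\cap[0,M/3]$. By (10), each choice determines $J\cap[2M/3,M]$. Consider the vertices of $G$ in $(M/3,2M/3)$ that have no neighbour in the part of $J$ already determined. The rest of $J$ is a maximal independent set in the subgraph they induce.

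The Moon–Moser bound now gives $O(2^\delta3^{M/9})=O(2^\delta3^{N/12})$ choices for $J$. On the other hand, (12) gives at most $2^{N/6-\delta+o(N)}$ choices. The geometric mean of these two bounds is $12^{N/24+o(N)}$.

Summing over the fixed data gives at most $12^{t/12+o(t)}$ special sets not containing $0$.

### The lower bound

Let $t\ge4$ be even, and put $M=2t-4=N-3$, a multiple of $4$. Choose any $R\subseteq(M/3,M/2)$ with $3M/4\notin2R$. The interval $(M/3,M/2)$ consists of $M/24+O(1)$ disjoint pairs with sum $3M/4$, together with $M/12+O(1)$ other elements. So there are $\Theta(3^{M/24}2^{M/12})=\Theta(12^{t/12})$ choices for $R$. Put
$$Y_0=\{0,M/4\}\cup R,\qquad Y=Y_0\cup\{M-x:x\in[0,M/2)\setminus Y_0\}.$$

By the choice of $R$, we have $M\notin3Y_0$. Also $2Y_0\cap[0,M/2)=Y_0$, so no representation of $M$ as a sum of three elements of $Y$ uses an element above $M/2$. Hence $M\notin3Y$. If $y\in[0,M]\setminus Y$, then either $M-y\in Y$ or $M-y=M/4+M/4$. So $Y$ satisfies (10).

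Now let $T=(Y+1)\cup\{N-1,N\}$. Then $\min T=1$, $|T|=M/2+2=t$ and $N\notin3T$. It remains to check that every $z\in[0,N+1]$ lies in $(N-T)\cup2T$. We have $0,1\in N-T$ and $N,N+1\in2T$. For $2\le z\le N-1$, apply (10) with $y=N-1-z$. Thus $T$ is $t$-special, and different sets $R$ give different sets $T$.

Finally, by (3), exactly $\sigma(t-1)$ of the $t$-special sets contain $0$. The formula for $g(t)$ follows from Theorem 1 and the upper bound above. ∎
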